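\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{{p(\cdot)}}
\newcommand{\q}{{q(\cdot)}}
\newcommand{\ellqp}{{\ell_{q(\cdot)}(L_{p(\cdot)})}}
\newcommand{\Bspq}{B^{s(\cdot)}_{p(\cdot),q(\cdot)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}

\title{The isomorphic classification of the variable Besov spaces of Almeida and H\"ast\"o}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when two Besov spaces $\Bspq(\Rn)$ are isomorphic. Almeida and H\"ast\"o built these spaces on the mixed spaces $\ellqp$, and the answer was known for constant $p$ and $q$. We treat all log-H\"older exponents with values in $(0,\infty]$. A complete invariant consists of the joint range of $(p,q)$, enlarged by an explicit part of the diagonal, and of the limit of $(p,q)$ at infinity, which is disregarded in three explicit cases. We also determine when one of these spaces is isomorphic to a complemented subspace of another. It follows that the Schr\"oder--Bernstein theorem holds in this scale, and that Pe{\l}czy\'nski's isomorphism $(\bigoplus\ell_2^k)_{\ell_q}\cong\ell_q$ does not extend to variable $q$.
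\end{abstract}

{\bf Subj. Class.}: Primary 46E35; Secondary 46B03, 46A16, 46B45

\section{Introduction}

Besov spaces in which all three indices are variable were introduced by Almeida and H\"ast\"o \cite{AH}. We recall their construction and refer to \cite{DHHR} for background on variable exponents.

Let $p,q:\Rn\to(0,\infty]$ be measurable and bounded away from zero. The modular of $L_\p$ is $\varrho_\p(f)=\int|f(x)|^{p(x)}dx$, where $t^\infty$ means $0$ for $t\le1$ and $\infty$ for $t>1$. The space $\ellqp$ carries the Luxemburg quasi-norm of the modular
$$
\varrho_\ellqp(f_\nu)=\sum_{\nu=0}^\infty\inf\bigl\{\lambda_\nu>0:\varrho_\p\bigl(f_\nu/\lambda_\nu^{1/\q}\bigr)\le1\bigr\}.
$$
We put $0^0=1$ throughout. Then $\varrho_\p(f)\le1$ holds exactly when $|f|\le F^{1/\p}$ for some $F\ge0$ with $\int F\le1$. Therefore
\begin{equation}\label{eq:factor}
\|f_\nu|\ellqp\|=\inf\Bigl\{t>0:\ |f_\nu|\le t\,F_\nu^{1/\p}\lambda_\nu^{1/\q},\ \ \sup_\nu\int F_\nu\le1,\ \ \sum_\nu\lambda_\nu\le1\Bigr\},
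\end{equation}
where the functions $F_\nu$ and the numbers $\lambda_\nu$ are nonnegative.

A function $g:\Rn\to\R$ is locally log-H\"older continuous if $|g(x)-g(y)|\le c/\log(e+1/|x-y|)$. It is globally log-H\"older continuous if also $|g(x)-g_\infty|\le c/\log(e+|x|)$ for some $g_\infty\in\R$. We always make the standard assumptions that $1/p$ and $1/q$ are globally log-H\"older continuous and that $s$ is locally log-H\"older continuous. Let $f=\sum_{j\ge0}\varphi_j*f$ be a smooth dyadic Littlewood--Paley decomposition. Then $\Bspq(\Rn)$ consists of all $f\in\mathcal S'(\Rn)$ with
$$
\|f|\Bspq\|=\bigl\|2^{js(\cdot)}\varphi_j*f\,\big|\,\ellqp\bigr\|<\infty .
$$

Kempka and Vyb\'\i ral \cite{KV13} showed that the geometry of these spaces differs from that of the classical ones: \eqref{eq:factor} may violate the triangle inequality although $p,q\ge1$. Their result concerns one particular quasi-norm. It leaves open which quasi-Banach spaces the construction produces, and how much of the functions $p$ and $q$ can be recovered from the linear and topological structure. We answer both questions for the spaces $\Bspq(\Rn)$.

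We write $E\cong Y$ if $E$ and $Y$ are isomorphic, and $E\lhd Y$ if $E$ is isomorphic to a complemented subspace of $Y$.

\section{When are two variable Besov spaces isomorphic?}

For constant exponents, $B^s_{p,q}(\Rn)\cong\ell_q(\ell_p)$, and different pairs $(p,q)$ give non-isomorphic spaces. For $1<p<\infty$ and $q\ge1$ the latter fact is attributed to Pe{\l}czy\'nski in \cite{Tr}. Cembranos and Mendoza \cite{CM} published a proof for $1\le p,q\le\infty$, and Albiac and Ansorena \cite{AA15,AA16} covered $0<p,q\le\infty$. Besov spaces on cubes and the spaces $L_q(L_p)$ are classified in \cite{AA17} and \cite{AB1}. For variable exponents, the closest results that we know describe the copies and the complemented copies of $\ell_r$ in $L_\p$, see \cite{HR,AB2}.

Let $B=\Bspq(\Rn)$. We put
$$
z(x)=\Bigl(\frac1{p(x)},\frac1{q(x)}\Bigr),\qquad z_\infty=(a_\infty,b_\infty)=\lim_{|x|\to\infty}z(x),\qquad K=z(\Rn)\cup\{z_\infty\}.
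$$
The joint range $K\subset[0,\infty)^2$ is compact and path connected. The values of $1/p$ at the points where $q=\infty$ play a special role, and we set
$$
K_0=\{a:(a,0)\in K\},\qquad H=K_0\cap(0,1).
$$
Let $D$ be the union of $\{b:(a,b)\in K\text{ for some }a\}$, $K_0$ and $\{a_\infty\}$, with the point $1/2$ added if $H\neq\emptyset$. The main invariant is the compact set
$$
\Sigma=K\cup\{(t,t):t\in D\}.
$$
A point $(\alpha,\beta)$ is called \emph{absorbed} by $B$ if
$$
\alpha=\beta,\qquad\text{or}\qquad\beta=0,\qquad\text{or}\qquad\alpha=\half\ \text{ and }\ \beta\in H.
$$
It is called \emph{exceptional} for $B$ if $H\ne\emptyset$, $\alpha=1/2$ and $\beta\in H\cup\{0\}$. Exceptional points are absorbed.

Let $B'$ be a second variable Besov space, possibly on a Euclidean space of another dimension. Its data are denoted by $K'$, $z'_\infty$, $\Sigma'$ and so on. Primes never indicate duality. Note that $\Sigma=\Sigma'$ implies $H=H'$, so that $B$ and $B'$ then absorb the same points.

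\begin{thm}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $B\cong B'$.
\item[(ii)] $B\lhd B'$ and $B'\lhd B$.
\item[(iii)] $\Sigma=\Sigma'$, and the points $z_\infty$ and $z'_\infty$ are either equal or both absorbed.
\end{enumerate}
\end{thm}

For example, suppose that $q<\infty$ and $p\ne q$ everywhere on $\Rn\cup\{\infty\}$, for both spaces. Then $B\cong B'$ if and only if the exponents have the same joint range and the same limit at infinity.

We deduce Theorem \ref{thm:main} from a description of all complemented embeddings. We show (in Theorems \ref{thm:pos} and \ref{thm:neg}) that $B'\lhd B$ if and only if one of the following conditions holds.
\begin{enumerate}
\item[(A)] $K'\subset\Sigma$, and $z'_\infty$ is equal to $z_\infty$ or absorbed by $B$.
\item[(B)] $K'$ is a single point, and this point is exceptional for $B$.
\end{enumerate}

\subsection{A discrete model}

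An \emph{array} is a countable set $I$, partitioned into \emph{levels} $I_j$, together with \emph{labels} $z_i=(a_i,b_i)\in[0,M]^2$, $i\in I$, where $1\le M<\infty$. Nonnegative weights $\mu=(\mu_i)$ and $\lambda=(\lambda_j)$ are \emph{admissible} if
$$
\sum_{i\in I_j}\mu_i\le1\quad\text{for every }j\qquad\text{and}\qquad\sum_j\lambda_j\le1.
$$
We regard $\lambda$ as a function on $I$ which is constant on levels. In analogy with \eqref{eq:factor}, $X_I$ is the space of all $c=(c_i)_{i\in I}$ for which
$$
\|c\|=\inf\{t\ge0:\ |c|\le t\,\mu^a\lambda^b\ \text{for some admissible }\mu,\lambda\}
$$
is finite. The admissible pairs form a compact set under pointwise convergence. Hence the infimum is attained, and the unit ball is closed under pointwise limits. If the sums of the weights are only bounded by $C\ge1$, then $\|\mu^a\lambda^b\|\le C^{2M}$. Every $W\subset I$ is again an array, $X_W$ is the subspace of the sequences supported in $W$, and $X_I=X_W\oplus X_{I\setminus W}$.

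The second part of the next lemma is a two-exponent form of a criterion of Nakano \cite{Na}.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(i)] With $r=1/M$ we have $\|(\sum_k|c^k|^r)^{1/r}\|^r\le2\sum_k\|c^k\|^r$. In particular, $X_I$ is an $r$-convex quasi-Banach lattice.
\item[(ii)] Let $(\tilde a_i,\tilde b_i)\in[0,M]^2$ be other labels. Suppose that
$$
|a-\tilde a|\log(1/\mu^0)+|b-\tilde b|\log(1/\lambda^0)\le C_0
$$
for some strictly positive admissible $\mu^0,\lambda^0$. Then the two quasi-norms are equivalent, with constants depending only on $C_0$ and $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $|c^k|^r\le\theta_k(\mu^k)^{ra}(\lambda^k)^{rb}$ with admissible weights and $\sum\theta_k=1$. Put $\lambda=\sum\theta_k\lambda^k$ and $t^k=\lambda^k/\lambda$, with $t^k=1$ where $\lambda=0$. The functions $\omega^k=\theta_k(1+t^k)/2$ are constant on levels and add up to $1$. Since $(t^k)^{rb}\le1+t^k$ and $ra\le1$, Jensen's inequality gives
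$$
\sum_k|c^k|^r\le2\lambda^{rb}\sum_k\omega^k(\mu^k)^{ra}\le2\Bigl(\sum_k\omega^k\mu^k\Bigr)^{ra}\lambda^{rb}.
$$
The weights on the right are admissible. Completeness follows from the closedness of the unit ball under pointwise limits.

(ii) If $|c|\le\mu^a\lambda^b$, then $|c|\le4^M\tilde\mu^a\tilde\lambda^b$ with $\tilde\mu=(\mu+\mu^0)/2$ and $\tilde\lambda=(\lambda+\lambda^0)/2$. We have $\mu^0/2\le\tilde\mu\le1$ and $\lambda^0/2\le\tilde\lambda\le1$. So changing the labels changes $\tilde\mu^a\tilde\lambda^b$ by a factor of at most $4^Me^{C_0}$.
\end{proof}

\begin{rem}
By \eqref{eq:factor}, the proof of (i) applies also to $\ellqp$. For $p,q\ge1$ it gives $\|\sum_kf^k\|\le2\sum_k\|f^k\|$. Thus the quasi-norm in the counterexample of \cite{KV13} is within a factor $2$ of a norm.
\end{rem}

Let $L\subset[0,\infty)^2$ be compact and nonempty. An \emph{$L$-array} is an array with finite levels and with labels in $L$. It is \emph{full} if for all $\eps>0$ and $N\in\N$ there are infinitely many levels which contain, for every $z\in L$, at least $N$ points with labels within $\eps$ of $z$. Full $L$-arrays clearly exist.

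\begin{lem}\label{lem:full}
All full $L$-arrays give isomorphic spaces. Denoting this space by $X(L)$, we have $X(L)\cong X(L)\oplus X(L)$, and $X_I\lhd X(L)$ for every $L$-array $I$.
\end{lem}

\begin{proof}
Let $I$ be an $L$-array with levels $I_1,I_2,\dots$, and let $J$ be a full one. There is an injection $\iota:I\to J$ which maps distinct levels into distinct levels and moves the labels in $I_j$ by at most $1/(j+|I_j|)$. By Lemma \ref{lem:basic}(ii), with $\mu^0=1/|I_j|$ on $I_j$ and $\lambda^0_j=2^{-j}$, it induces an isomorphism of $X_I$ onto $X_{\iota(I)}$. So $X_I\lhd X_J$.

If $I$ is full too, there is also such an injection $\tilde\iota:J\to I$. We use the Cantor--Bernstein argument, as in \cite{Wo}. There is $W\subset I$ with $\tilde\iota(J\setminus\iota(W))=I\setminus W$, and hence
$$
X_I=X_W\oplus X_{I\setminus W}\cong X_{\iota(W)}\oplus X_{J\setminus\iota(W)}=X_J.
$$
Finally, the disjoint union of two full $L$-arrays is full.
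\end{proof}

For a point $w=(\alpha,\beta)$ we use the spaces
$$
X(w)=\Bigl(\bigoplus_{j\ge1}\ell_{1/\alpha}^j\Bigr)_{\ell_{1/\beta}}\qquad\text{and}\qquad Z(w)=\ell_{1/\beta}(\ell_{1/\alpha}).
$$
They belong to the arrays $\{(j,k):1\le k\le j\}$ and $\N^2$ with constant label $w$. The levels of these arrays are indexed by $j$ and will be called \emph{rows}.

\begin{prop}\label{prop:model}
$B\cong X(K)\oplus Z(z_\infty)$. In particular, $B\cong B\oplus B$.
\end{prop}

\begin{proof}
\emph{Step 1.} We pass to wavelet coefficients in the usual way; for constant $q$ see \cite{Ke}. Let $\psi_i(x)=\psi^l(2^jx-m)$, $i=(j,l,m)$, be the inhomogeneous Meyer system \cite{LM}. Here $j\ge0$, $m\in\mathbb Z^n$, and $l$ takes at most $2^n$ values. The $\psi_i$ are Schwartz functions whose Fourier transforms have compact support and, for $j\ge1$, vanish near the origin. Every $f\in\mathcal S'$ equals $\sum c_i(f)\psi_i$, where $c_i(f)=2^{jn}\langle f,\psi_i\rangle$.

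Let $I_j$ be the set of indices of scale $j$, and let $Q_i$ be the cube with centre $x_i=2^{-j}m$ and side $2^{-j}$. Put
$$
\|c\|_*=\|g_j|\ellqp\|,\qquad g_j=\sum_{i\in I_j}2^{js(x_i)}|c_i|\chi_{Q_i}.
$$
Up to constant factors, the $\psi_i$ are molecules of any prescribed order. By the molecular theorem in \cite[Section 4]{AC2}, if $\|c\|_*<\infty$, then $\sum c_i\psi_i$ converges in $\mathcal S'$ and $\|\sum c_i\psi_i|B\|\lesssim\|c\|_*$.

For large $R$, the Peetre maximal functions $\varphi_j^*f(x)=\sup_y|\varphi_j*f(y)|(1+2^j|x-y|)^{-R}$ satisfy $\|2^{js(\cdot)}\varphi^*_jf|\ellqp\|\lesssim\|f|B\|$, see \cite[Theorem 6]{KV12} and \cite[Theorem 3.1]{AC1}. By the supports of the Fourier transforms, $|c_i(f)|\lesssim\sum_{|\nu-j|\le C}\varphi_\nu^*f(x)$ for $i\in I_j$ and $x\in Q_i$. Hence $\|c(f)\|_*\lesssim\|f|B\|$. By orthogonality, $B$ is isomorphic to the space of all $c$ with $\|c\|_*<\infty$.

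\emph{Step 2.} We label $I=\bigcup I_j$ by $z_i=z(x_i)$ and put $d_i=2^{j(s(x_i)-na_i)}c_i$. We claim that $\|c\|_*\approx\|d\|$. Let $\lambda_j^0=2^{-j-1}$ and $\mu^0_i=\eps_n(1+|m|)^{-n-1}$, with $\eps_n>0$ so small that these weights are admissible. Then $\log(1/\mu_i^0)\lesssim j+\log(e+|x_i|)$. The two log-H\"older conditions give
$$
|z(x)-z_i|\,\bigl(j+\log(e+|x_i|)\bigr)\lesssim1,\qquad x\in Q_i.
$$
For numbers $\mu\in[\mu_i^0,2]$ and $\lambda\in[\lambda_j^0,2]$ it follows that
\begin{equation}\label{eq:freeze}
(2^{jn}\mu)^{1/p(x)}\lambda^{1/q(x)}\approx(2^{jn}\mu)^{a_i}\lambda^{b_i},\qquad x\in Q_i.
\end{equation}

If $|d|\le\mu^a\lambda^b$, put $F_j=\sum_{i\in I_j}2^{jn}(\mu_i+\mu^0_i)\chi_{Q_i}$. By \eqref{eq:freeze}, $g_j\lesssim F_j^{1/p}(\lambda_j+\lambda_j^0)^{1/q}$, so $\|c\|_*\lesssim1$.

Conversely, let $g_j\le F_j^{1/p}\lambda_j^{1/q}$ as in \eqref{eq:factor}, and put $\mu_i=\mu_i^0+\int_{Q_i}F_j$. Then $F_j\le2^{jn}\mu_i$ on a subset of $Q_i$ of positive measure. So \eqref{eq:freeze} gives $|d|\lesssim\mu^a(\lambda+\lambda^0)^b$, and $\|d\|\lesssim1$. Thus $B\cong X_I$.

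\emph{Step 3.} The indices with $|x_i|\le2^j$ form a full $K$-array. The remaining indices meet every level in an infinite set and satisfy $|z_i-z_\infty|(j+\log(e+|x_i|))\lesssim1$. By Lemma \ref{lem:basic}(ii), their space is isomorphic to $Z(z_\infty)$.
\end{proof}

\subsection{Positive results}

\begin{thm}\label{thm:pos}
If {\rm(A)} or {\rm(B)} holds, then $B'\lhd B$.
\end{thm}

\begin{proof}
Since $B\cong B\oplus B$, it suffices to split $B'$ into finitely many summands and to treat them separately. If finite sets $F_1\subset F_2\subset\dots$ exhaust an array $I$, then
\begin{equation}\label{eq:limit}
X_I\lhd\Bigl(\bigoplus_kX_{F_k}\Bigr)_{\ell_\infty}.
\end{equation}
This is a standard argument: the map $c\mapsto(c\chi_{F_k})_k$ has a bounded left inverse, namely the coordinatewise limit along a free ultrafilter.

From \eqref{eq:limit} and Lemma \ref{lem:full} we get $Z(a,0)\lhd X(a,0)$ for all $a\ge0$. Let now $0<a<1$. The spaces $\ell_2^k$ embed in $\ell_{1/a}^{2^k}$ as uniformly complemented subspaces \cite{Pe}. Hence \eqref{eq:limit} also gives $Z(\half,0)\lhd X(a,0)$ and $Z(\half,a)\lhd X(a,0)$. Thus $X(w)\lhd Z(w)\lhd B$ for every exceptional point $w$. This settles case (B) and shows that $\ell_2\lhd B$ if $H\ne\emptyset$.

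Assume (A). Then $X(K')$ is the direct sum of the space of a $K$-array and of the space of an array with labels $(t_i,t_i)$, $t_i\in D$. The first summand is covered by Lemma \ref{lem:full}. The second does not depend on the levels: it is the Nakano space whose unit ball is given by $|c_i|\le\rho_i^{t_i}$, $\sum\rho_i\le1$. We split it according to the four parts of $D$.
\begin{itemize}
\item If $(a_i,t_i)\in K$ for suitable $a_i$, it is the space of the $K$-array with these labels and with one-point levels.
\item If $t_i\in K_0$, it is the space of a single level with labels $(t_i,0)$. The right-hand side of \eqref{eq:limit} is then the space of a $K$-array.
\item If $t_i=a_\infty$, it is complemented in a row of $Z(z_\infty)$.
\item If $t_i=1/2$ and $H\neq\emptyset$, we use $\ell_2\lhd B$.
\end{itemize}
Hence $X(K')\lhd B$.

It remains to consider $Z(w)$ for $w=(\alpha,\beta)=z'_\infty$. If $\alpha=\beta$ or $\beta=0$, then $Z(w)\lhd X(w)\lhd X(K')\lhd B$. Otherwise $w$ is equal to $z_\infty$ or exceptional, and again $Z(w)\lhd B$.
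\end{proof}

\subsection{Operators with large diagonal}

We now show how the labels can be detected by operators. The use of square functions for this purpose is classical, see \cite{BCLT,Ka93}. The alternative between disjoint and spread-out families goes back to Kadec and Pe{\l}czy\'nski \cite{KP}. We apply it at two resolutions, points and levels. We use only finitely additive measures, so that the non-separable spaces are included.

We need the following form of Grothendieck's inequality, due to Kalton \cite[Theorem 3.3]{Ka84}. Let $T$ be a bounded operator from a quasi-Banach lattice into a quasi-Banach lattice which is $r$-convex for some $r>0$. Then, for all finite families $(x_k)$,
\begin{equation}\label{eq:kalton}
\Bigl\|\Bigl(\sum|Tx_k|^2\Bigr)^{1/2}\Bigr\|\le C\|T\|\,\Bigl\|\Bigl(\sum|x_k|^2\Bigr)^{1/2}\Bigr\|.
\end{equation}
The complex case follows by taking real and imaginary parts.

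Let $\Gamma$ and $I$ be arrays, and let $T:X_\Gamma\to X_I$ and $S:X_I\to X_\Gamma$ be bounded. For the unit vectors $e_\gamma$, $\gamma\in\Gamma$, and for $A\subset I$ we put
$$
y_\gamma=|Te_\gamma|,\qquad\tau_\gamma(A)=\bigl(S(\chi_ATe_\gamma)\bigr)_\gamma .
$$
The set function $\tau_\gamma$ is finitely additive. Its variation $\sigma_\gamma$ is a finitely additive positive measure with $\sigma_\gamma(I)\le\|S\|\|T\|$. If $F\subset\Gamma$ is finite and $\sigma_\gamma(A_\gamma)\ge\kappa>0$ for $\gamma\in F$, then
\begin{equation}\label{eq:square}
\kappa\|\chi_F\|\lesssim\Bigl\|\Bigl(\sum_{\gamma\in F}y_\gamma^2\chi_{A_\gamma}\Bigr)^{1/2}\Bigr\|\le\Bigl\|\Bigl(\sum_{\gamma\in F}y_\gamma^2\Bigr)^{1/2}\Bigr\|\lesssim\|\chi_F\|.
\end{equation}
The last estimate is \eqref{eq:kalton} for $T$. For the first one, choose functions $|h_\gamma|\le\chi_{A_\gamma}$ with $|(S(h_\gamma Te_\gamma))_\gamma|\ge\kappa/2$, and apply \eqref{eq:kalton} to $S$ and the vectors $h_\gamma Te_\gamma$.

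A \emph{$t$-system} consists of finite sets $F_N\subset\Gamma$, $N\in\N$, and sets $A^N_\gamma\subset I$, $\gamma\in F_N$, such that
$$
|F_N|\to\infty,\qquad\inf_{N,\gamma}\sigma_\gamma(A_\gamma^N)>0,\qquad\|\chi_F\|=|F|^t\quad\text{for }\emptyset\ne F\subset F_N.
$$
A \emph{refinement} is a $t$-system obtained by passing to a subsequence and to subsets of the $F_N$ and of the $A_\gamma^N$.

Let $\cA$ be either the algebra of all subsets of $I$ or the algebra of all unions of levels. A system is \emph{$\cA$-disjoint} if, for each $N$, the sets $A_\gamma^N$ lie in pairwise disjoint members of $\cA$. We say \emph{disjoint} for the first algebra and \emph{separated} for the second.

The following \emph{selection argument} will be used twice. Let $\gamma_1,\dots,\gamma_m$ be independent random indices, each with finitely many values. To each value $\gamma$ let there belong sets $A_\gamma\subset U_\gamma\in\cA$ with $\sigma_\gamma(A_\gamma)\ge\kappa$. Suppose that $\mathbb P(i\in U_{\gamma_k})\le\eta$ for all $i\in I$ and all $k$. Then $\E\,\sigma_{\gamma_k}(U_{\gamma_l})\le\eta\|S\|\|T\|$ for $k\ne l$. If $\eta$ is small in terms of $m$ and $\kappa$, some outcome therefore satisfies $\sum_{k\ne l}\sigma_{\gamma_k}(U_{\gamma_l})\le\kappa/2$. For this outcome the $\gamma_k$ are distinct. The sets $A_{\gamma_k}\setminus\bigcup_{l\ne k}U_{\gamma_l}$ have $\sigma_{\gamma_k}$-measure at least $\kappa/2$ and lie in pairwise disjoint members of $\cA$.

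Below, $P=[a_1,a_2]$ and $Q=[b_1,b_2]$ are possibly degenerate subintervals of $[0,\infty)$.

\begin{lem}\label{lem:three}
Consider a $t$-system in which all points of the sets $A_\gamma^N$ have labels in $P\times Q$.
\begin{enumerate}
\item[(i)] If it has no disjoint refinement, then $t=1/2$.
\item[(ii)] If it is disjoint and has no separated refinement, then $t\in P$.
\item[(iii)] If it is separated, then $t\in Q$.
\end{enumerate}
In particular, $t\in P\cup Q\cup\{1/2\}$, and $t\in P\cup Q$ if the system is disjoint.
\end{lem}

\begin{proof}
We write $F=F_N$, $A_\gamma=A_\gamma^N$ and $\kappa=\inf\sigma_\gamma(A^N_\gamma)$. All constants are independent of $N$.

Suppose that there is no $\cA$-disjoint refinement. We claim that there is a constant $\Theta$ with the following property. For any nonnegative $\cA$-measurable functions $h_\gamma$, $\gamma\in F$, with average $\bar h=|F|^{-1}\sum h_\gamma$, the sets
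\begin{equation}\label{eq:good}
A_\gamma^*=A_\gamma\cap\{h_\gamma\le\Theta\bar h\}
\end{equation}
satisfy $\sigma_\gamma(A^*_\gamma)\ge\kappa/2$ for at least half of the $\gamma\in F$. We call these $\gamma$ good.

Indeed, suppose that this fails for some $\Theta$, $N$ and $(h_\gamma)$, and put $U_\gamma=\{h_\gamma>\Theta\bar h\}$. Then $\sigma_\gamma(A_\gamma\cap U_\gamma)\ge\kappa/2$ for at least half of the $\gamma\in F$. Each point lies in at most $|F|/\Theta$ of the sets $U_\gamma$. We choose $\gamma_1,\dots,\gamma_m$ uniformly from that half and apply the selection argument with $\eta=2/\Theta$. If this were possible for arbitrarily large $\Theta$, we could let $m\to\infty$ and would obtain an $\cA$-disjoint refinement. This proves the claim.

(i) Take $h_\gamma=y_\gamma^2$. Then $y_\gamma\chi_{A_\gamma^*}\le(\Theta\bar h)^{1/2}$, and \eqref{eq:square} for one good $\gamma$ gives $1\lesssim|F|^{t-1/2}$. Next take $h_\gamma=y_\gamma^r$, with $r$ from Lemma \ref{lem:basic}(i). All functions $y_\gamma\chi_{A^*_\gamma}$ are then dominated by $(\Theta\bar h)^{1/r}$, whose quasi-norm is bounded by that lemma. Applying \eqref{eq:square} to the set of good $\gamma$ gives $|F|^t\lesssim|F|^{1/2}$. So $t=1/2$.

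In (ii) and (iii) the $A_\gamma$ are disjoint. By \eqref{eq:square} there are admissible weights with
\begin{equation}\label{eq:weights}
y_\gamma\lesssim(\mu^\gamma)^a(\lambda^\gamma)^b\qquad\text{and}\qquad\sum_{\gamma\in F}y_\gamma\chi_{A_\gamma}\lesssim|F|^t\mu^a\lambda^b.
\end{equation}

(ii) Take $h_\gamma=\lambda^\gamma$ in \eqref{eq:good}. Then $\sum y_\gamma\chi_{A_\gamma^*}\lesssim(\sum\mu^\gamma)^a\,\bar h^b$, so the left-hand side has quasi-norm $\lesssim|F|^{a_2}$. By \eqref{eq:square}, $t\le a_2$.

Next let $h_\gamma$ be equal to $\sum_{i\in A_\gamma\cap I_j}\mu_i$ on $I_j$. By disjointness, $\bar h\le1/|F|$. So the sum of $\mu\chi_{A^*_\gamma}$ over each level is at most $\Theta/|F|$. For a good $\gamma$, \eqref{eq:weights} gives $1\lesssim\|y_\gamma\chi_{A_\gamma^*}\|\lesssim|F|^{t-a_1}$. So $t\ge a_1$.

(iii) On the levels which meet $A_\gamma$ we use the weights $\mu^\gamma$ and $\lambda^\gamma/|F|$. This gives $\|\sum y_\gamma\chi_{A_\gamma}\|\lesssim|F|^{b_2}$, so $t\le b_2$. For some $\gamma$, the sum of $\lambda$ over the levels which meet $A_\gamma$ is at most $1/|F|$. Then $1\lesssim\|y_\gamma\chi_{A_\gamma}\|\lesssim|F|^{t-b_1}$, so $t\ge b_1$.
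\end{proof}

Now let $w=(\alpha,\beta)$, and let $E=X_\Gamma$ be $X(w)$ or $Z(w)$. We write $E\prec Y$ if there are bounded operators $T:E\to Y$ and $S:Y\to E$ with $\inf_\gamma|(STe_\gamma)_\gamma|>0$. Clearly $E\lhd Y$ implies $E\prec Y$.

Call a subset of $\Gamma$ \emph{large} if it contains a copy of the array $\Gamma$. For $X(w)$ this means that its intersections with the rows have unbounded size. For $Z(w)$ it means that infinitely many of these intersections are infinite. Every finite partition of $\Gamma$ has a large part. If $|\tau_\gamma(W)|$ is bounded away from zero on a large set, then restriction to a copy of $\Gamma$ gives $E\prec X_W$. Consequently,
\begin{equation}\label{eq:split}
E\prec X_I\ \text{ and }\ I=W_1\cup\dots\cup W_m\quad\Longrightarrow\quad E\prec X_{W_k}\ \text{ for some }k.
\end{equation}
By restriction to a triangle and to one row, respectively,
\begin{equation}\label{eq:restrict}
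Z(\alpha,\beta)\prec Y\quad\Longrightarrow\quad X(\alpha,\beta)\prec Y\ \text{ and }\ X(\alpha,\alpha)\prec Y.
\end{equation}

\begin{lem}\label{lem:box}
Let $E\prec X_I$, where all labels of $I$ lie in $P\times Q$.
\begin{enumerate}
\item[(i)] The point $w$ lies in one of the sets
$$
Q\times Q,\qquad P\times(P\cup Q),\qquad\{\half\}\times(P\cup Q\cup\{\half\}).
$$
\item[(ii)] If $b_1>0$ and $\beta\notin Q$, then $E\prec X_{I_j}$ for some infinite level $I_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:restrict} we may assume that $E=X(w)$. With $A_\gamma^N=I$, the rows form an $\alpha$-system. Growing finite sets with at most one point in each row form a $\beta$-system. So $\beta\in P\cup Q\cup\{1/2\}$.

If the system of rows has an $\cA$-disjoint refinement, then there is also an $\cA$-disjoint $\beta$-system. To see this, take $m$ of the sets $F_N$ of the refinement, each with at least $1/\eta$ elements. Choose $\gamma_k$ uniformly from the $k$-th of them and apply the selection argument. The resulting points lie in different rows, and $m$ is arbitrary.

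We now use Lemma \ref{lem:three}. If the rows have a separated refinement, then $\alpha,\beta\in Q$. If they have a disjoint refinement but no separated one, then $\alpha\in P$ and $\beta\in P\cup Q$. Otherwise $\alpha=1/2$.

(ii) First, $E\prec X_W$ is impossible for finite $W$. Indeed, for any $T$ and $S$ we have $\tau_\gamma(\{i\})=(Te_\gamma)_i(Se_i)_\gamma$. Applying $T$ to finite sections of $Se_i$ with suitable unimodular factors gives $\sum_\gamma|\tau_\gamma(\{i\})|\le\|S\|\|T\|$.

Suppose that the conclusion fails. Let $W_l$ be the union of the first $l$ levels, and let $\kappa=\inf|\tau_\gamma(I)|>0$. By \eqref{eq:split}, $E\not\prec X_{W_l}$. So $\{\gamma:|\tau_\gamma(W_l)|\le\kappa/3\}$ is large for every $l$. On the other hand, $|y|\le\mu^a\lambda^b$ implies $\|y\chi_{I\setminus W_l}\|\le(\sum_{j>l}\lambda_j)^{b_1}$. So $\tau_\gamma(I\setminus W_l)\to0$ for every fixed $\gamma$.

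We can thus choose inductively $\gamma_1,\gamma_2,\dots$ in different rows and $l_1<l_2<\dots$ with $|\tau_{\gamma_k}(W_{l_{k+1}}\setminus W_{l_k})|\ge\kappa/3$. This gives a separated $\beta$-system. Hence $\beta\in Q$, a contradiction.
\end{proof}

\subsection{Complemented Euclidean spaces}

Lemma \ref{lem:box} never excludes the value $1/2$. To treat this value, we show that large Euclidean spaces are badly complemented if both coordinates of all labels are close to $\{0\}\cup[1,\infty)$. For $\ell_\infty(\ell_1)$ and $\ell_1(\ell_\infty)$ this phenomenon is known from Bourgain's work \cite{Bo}. We need a version which allows variable exponents and does not require local convexity.

\begin{lem}\label{lem:euclid}
For $M\ge1$ and $\eps>0$ there are $m\in\N$ and $\delta\in(0,1/2)$ with the following property. If all labels of $I$ lie in $([0,\delta]\cup[1-\delta,M])^2$, then
$$
|\tr(vu)|\le\eps m\|u\|\|v\|\qquad\text{for all }u:\ell_2^m\to X_I,\quad v:X_I\to\ell_2^m.
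$$
\end{lem}

\begin{proof}
By splitting $u$ and $v$ into real and imaginary parts, we may use real scalars. Let $\|u\|=\|v\|=1$ and $m\ge2$. We prove that
\begin{equation}\label{eq:trace}
|\tr(vu)|\lesssim m/\sqrt{\log m}
\end{equation}
if $\delta$ is small in terms of $m$ and $M$. Implicit constants depend only on $M$.

\emph{Step 1: $I$ is finite and has labels in $\{0,1\}^2$.} We may split $I$ according to the labels. Each part gives a coordinate subspace of some $\ell_\infty^N(\ell_1^N)$ or $\ell_1^N(\ell_\infty^N)$. By duality it suffices to treat $\ell_\infty^N(\ell_1^N)$. Write $(ux)_{jk}=\langle x,u_{jk}\rangle$ and $ve_{jk}=v_{jk}$. Then $\tr(vu)=\sum\langle u_{jk},v_{jk}\rangle$ and
$$
\max_j\sum_k|\langle x,u_{jk}\rangle|\le|x|,\qquad\sum_j\max_k|\langle x,v_{jk}\rangle|\le|x|.
$$
Let $\xi$ be a standard Gaussian vector in $\R^m$. For an orthogonal projection $\Pi$, the first inequality with $x=\Pi\xi$ gives $\sum_k|\Pi u_{jk}|\lesssim(\operatorname{rank}\Pi)^{1/2}$. The numbers $\omega_j=\E\max_k|\langle\xi,v_{jk}\rangle|$ satisfy $\sum\omega_j\le\sqrt m$ and $|v_{jk}|\lesssim\omega_j$.

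By Sudakov's inequality \cite[Theorem 3.18]{LT}, the set $\{v_{jk}\}_k$ can be covered by at most $\sqrt m$ balls of radius $C\omega_j/\sqrt{\log m}$. Let $\Pi_j$ be the orthogonal projection onto the span of their centres. Then
$$
\sum_k|\langle u_{jk},v_{jk}\rangle|\le\sum_k\bigl(|\Pi_ju_{jk}||v_{jk}|+|u_{jk}||v_{jk}-\Pi_jv_{jk}|\bigr)\lesssim\omega_j\Bigl(m^{1/4}+\sqrt{m/\log m}\Bigr).
$$
Summation over $j$ gives \eqref{eq:trace}.

\emph{Step 2: $|I|\le N$ and $\delta\log N\le1$.} Replace the labels by $(\min(a,1),\min(b,1))$. This does not increase $\|u\|$. We check that it increases $\|v\|$ by a factor of at most $4^M$.

Let $|c|\le\mu^{\min(a,1)}\lambda^{\min(b,1)}$. Take independent random admissible weights $\tilde\mu$ and $\tilde\lambda$ with values in $\{0,1\}$ and with expectations $\mu$ and $\lambda$. The vector $\zeta=(\mu+\tilde\mu)^a(\lambda+\tilde\lambda)^b$ has original quasi-norm at most $4^M$, and $\E\zeta\ge|c|$. So $c=\E(h\zeta)$ with a fixed $|h|\le1$, and $|vc|\le4^M$.

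The new labels are within $\delta$ of $\{0,1\}^2$ in each coordinate. Lemma \ref{lem:basic}(ii) with $\mu^0=\lambda^0=1/N$ reduces \eqref{eq:trace} to Step 1.

\emph{Step 3: the general case.} We construct an array $J$, with labels in the same set and with $|J|$ bounded in terms of $m$ and $M$, and operators $\hat u:\ell_2^m\to X_J$ and $R:X_J\to X_I$ such that
$$
\|\hat u\|\lesssim1,\qquad\|R\|\lesssim1,\qquad\|u-R\hat u\|\le1/m.
$$
Then $|\tr(vu)-\tr(vR\hat u)|\le1$, and \eqref{eq:trace} follows from Step 2.

Let $\mathcal N$ be a finite $1/2$-net of the unit sphere of $\ell_2^m$ containing the unit vector basis, and put $n_0=|\mathcal N|+1$. For $x\in\mathcal N$ choose admissible weights with $|ux|\le(\mu^x)^a(\lambda^x)^b$. Let $(\bar\mu,\bar\lambda)$ be the average of these pairs and of one strictly positive admissible pair. The functions
$$
s^x=1+\lfloor\mu^x/\bar\mu\rfloor,\qquad t^x=1+\lfloor\lambda^x/\bar\lambda\rfloor
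$$
take values in $\{1,\dots,n_0\}$, and the weights $s^x\bar\mu$ and $t^x\bar\lambda$ have sums at most $2$. Put $g=\bar\mu^a\bar\lambda^b$ and write $(ux)_i=g_i\langle x,\theta_i\rangle$. For $x\in\mathcal N$ we have
\begin{equation}\label{eq:theta}
|\langle x,\theta_i\rangle|\le(s_i^x)^{a_i}(t_i^x)^{b_i}.
\end{equation}
In particular, $|\theta_i|\le\sqrt m\,n_0^{2M}$.

We can therefore colour $I$ with $n_1=n_1(m,M)$ colours in such a way that, within one colour, all $s^x$ are constant, $\theta$ varies by at most $1/m$, and $a$ and $b$ vary by at most $1/\log n_0$. For every level and every colour, we round the $\bar\mu$-mass of the points of this colour in this level up to a multiple of $1/(n_0n_1)$. Two levels are put into the same class if they have the same rounded masses and the same values of all $t^x$. The number of classes is bounded in terms of $m$ and $M$.

A \emph{cell} is the set of all points of one colour in the levels of one class. Let $J$ be the set of nonempty cells, with the classes as levels. We label a cell by the infima $\hat a$ and $\hat b$ of $a$ and $b$ over it. Let $\hat\mu$ be its rounded mass, let $\hat\lambda$ be the $\bar\lambda$-mass of its class, and let $\hat\theta$ be one of the values of $\theta$ on it. Put $\hat g=\hat\mu^{\hat a}\hat\lambda^{\hat b}>0$. We regard functions on $J$ as functions on $I$ which are constant on cells, and define
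$$
\hat ux=\hat g\,\langle x,\hat\theta\rangle,\qquad Rc=gc/\hat g.
$$
Then $|ux-R\hat ux|\le g|x|/m$, so $\|u-R\hat u\|\le1/m$. If $|c|\le\mu^{\hat a}\lambda^{\hat b}$ with admissible weights on $J$, then $\hat a\le a$ and $\hat b\le b$ give
$$
|Rc|\le\bigl(\bar\mu(1+\mu/\hat\mu)\bigr)^a\bigl(\bar\lambda(1+\lambda/\hat\lambda)\bigr)^b.
$$
These weights have sums at most $2$, so $\|R\|\le4^M$.

For $x\in\mathcal N$, \eqref{eq:theta} gives $|\hat ux|\le e^2(s^x\hat\mu)^{\hat a}(t^x\hat\lambda)^{\hat b}$. These weights have sums at most $3$ on $J$, so $\|\hat ux\|\lesssim1$. Every unit vector is of the form $\sum_{k\ge0}\eta_kx_k$ with $x_k\in\mathcal N$ and $|\eta_k|\le2^{-k}$. By Lemma \ref{lem:basic}(i), $\|\hat u\|\lesssim1$.
\end{proof}

\subsection{Negative results}

For $z=(a,b)$ we put
$$
\Lambda(z)=\bigl\{(a,b),\ (a,a),\ (b,b),\ (\half,a),\ (\half,b),\ (\half,\half)\bigr\}.
$$

\begin{prop}\label{prop:point}
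Let $w=(\alpha,\beta)$, and let $E$ be $X(w)$ or $Z(w)$.
\begin{enumerate}
\item[(i)] Let $E\prec X_I$ for an $L$-array $I$. Then there is $z=(a,b)\in L$ with $w\in\Lambda(z)$ and with the following property: if $b>0$, then $\beta=b$, and in the case $E=Z(w)$ also $\alpha=b$.
\item[(ii)] Let $E\prec Z(z)$, where $z=(a,b)$. Then $w\in\Lambda(z)$. If $b>0$ and $E=Z(w)$, then $w\in\{(a,b),(a,a),(b,b)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By compactness and \eqref{eq:split}, there is $z\in L$ such that $E\prec X_{\{i:z_i\in V\}}$ for every neighbourhood $V$ of $z$. Let $V$ be a rectangle shrinking to $z$. Lemma \ref{lem:box}(i) gives $w\in\Lambda(z)$. All levels are finite, so Lemma \ref{lem:box}(ii) gives $\beta=b$ if $b>0$. If $E=Z(w)$, the same applies to $X(\alpha,\alpha)$ by \eqref{eq:restrict}.

(ii) The first assertion is Lemma \ref{lem:box}(i). We next observe that
\begin{equation}\label{eq:row}
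X(\alpha_1,\beta_1)\prec\ell_{1/a}\quad\Longrightarrow\quad\beta_1=a.
\end{equation}
For $a>0$ this is (i) with $L=\{(a,a)\}$. For $a=0$, (i) gives $\beta_1=0$ or $\alpha_1=1/2$. In the latter case we make the diagonal of $ST$ positive by unimodular factors. Restricting to a row then contradicts Lemma \ref{lem:euclid}.

Now let $b>0$ and $E=Z(w)$. If $\beta\ne b$, then $Z(w)\prec\ell_{1/a}$ by Lemma \ref{lem:box}(ii). So $w=(a,a)$ by \eqref{eq:restrict} and \eqref{eq:row}. If $\beta=b\ne\alpha$, the same lemma gives $X(\alpha,\alpha)\prec\ell_{1/a}$, and so $w=(a,b)$.
\end{proof}

\begin{thm}\label{thm:neg}
If $B'\lhd B$, then {\rm(A)} or {\rm(B)} holds.
\end{thm}

\begin{proof}
By Proposition \ref{prop:model}, $B\cong X_I$, where $I$ is the disjoint union of a $K$-array $I^0$ and of the array $I^\infty$ of $Z(z_\infty)$. Moreover, $X(K')\lhd X_I$ and $Z(z'_\infty)\lhd X_I$.

\emph{Step 1: every $w=(\alpha,\beta)\in K'$ with $\alpha\ne1/2$ lies in $\Sigma$.} By \eqref{eq:split}, $X(w)\prec X_{I^0}$ or $X(w)\prec Z(z_\infty)$. By Proposition \ref{prop:point}, there is $z=(a,b)\in K$ such that either $w\in\{(a,b),(b,b)\}$, or $w=(a,a)$ and one of the conditions $b=0$, $z=z_\infty$ holds. In all cases $w\in\Sigma$.

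\emph{Step 2: the point $w=(\alpha,\beta)=z'_\infty$ is equal to $z_\infty$, or is an absorbed point of $\Sigma$, or is exceptional.} Choose $T:Z(w)\to X_I$ and $S:X_I\to Z(w)$ with $ST=\mathrm{id}$. If $\alpha\ne1/2$, put $G=\emptyset$.

If $\alpha=1/2$, take $m$ and $\delta$ from Lemma \ref{lem:euclid} with $\eps=1/(2\|S\|\|T\|)$. Let $G$ be the set of all $i\in I$ with $a_i,b_i\notin[\delta,1-\delta]$. Any $m$ unit vectors in one row span $\ell_2^m$. So fewer than $m$ points $\gamma$ in each row satisfy $\operatorname{Re}\tau_\gamma(G)>1/2$. All other $\gamma$ satisfy $|\tau_\gamma(I\setminus G)|\ge1/2$.

In both cases $Z(w)\prec X_{I\setminus G}$. The set $I^\infty$ is either contained in $G$ or disjoint from it. By \eqref{eq:split}, one of the two parts of Proposition \ref{prop:point} applies and gives a point $z=(a,b)\in K$. If $\alpha=1/2$, we can take $z$ with a coordinate in $[\delta,1-\delta]$. There are three cases.
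\begin{itemize}
\item If $b>0$, then $w$ is one of the points $(b,b)$, $z_\infty$, $(a_\infty,a_\infty)$.
\item If $b=0$ and $\alpha\ne1/2$, then $w$ is one of the points $(a,0)$, $(a,a)$, $(0,0)$.
\item If $b=0$ and $\alpha=1/2$, then $a\in H$ and $\beta\in\{a,0,1/2\}$. So $w$ is exceptional, or $w=(\half,\half)\in\Sigma$.
\end{itemize}
This completes Step 2, and proves the theorem if $K'$ is a single point.

\emph{Step 3: if $K'$ has more than one point, then $K'\subset\Sigma$.} Together with Step 2, this gives (A).

Suppose that $w\in K'\setminus\Sigma$. By Step 1, all points of $K'$ near $w$ have first coordinate $1/2$. Since $K'$ is path connected, it contains a segment $\{\half\}\times\Delta$ which is disjoint from $\Sigma$, where $\Delta$ is a compact interval of positive length. We shrink $\Delta$ so that it contains none of the numbers $0$, $1/2$, $a_\infty$, $b_\infty$.

Choose distinct $t_1,t_2,\ldots\in\Delta$. Give the point $(j,k)$ of $\Gamma=\{(j,k):1\le k\le j\}$ the label $(\half,t_k)$, with the rows as levels. The $j$-th row spans $\ell_2^j$, and the space of the $k$-th column is $\ell_{1/t_k}=X(t_k,t_k)$. By Lemma \ref{lem:full} there are $T:X_\Gamma\to X_I$ and $S:X_I\to X_\Gamma$ with $ST=\mathrm{id}$. We show that different columns are eventually carried by disjoint parts of $I$, and that this is incompatible with Euclidean rows.

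The compact sets
$$
L_k=\{(a,b)\in K:\ b=t_k\ \text{ or }\ (a,b)=(t_k,0)\}
$$
are pairwise disjoint. For an open set $V\supset L_k$, let $W(V)=\{i\in I^0:z_i\in V\}$. By Proposition \ref{prop:point}(ii), $X(t_k,t_k)\not\prec X_{I^\infty}$. By Proposition \ref{prop:point}(i) with $L=K\setminus V$, also $X(t_k,t_k)\not\prec X_{I^0\setminus W(V)}$. Every infinite part of the $k$-th column is a copy of $X(t_k,t_k)$. Hence
\begin{equation}\label{eq:column}
\lim_{j\to\infty}\tau_{(j,k)}(W(V))=1.
\end{equation}

All the sets $L_k$ lie in the compact set $\{(a,b)\in K:b\in\Delta\}\cup(\Delta\times\{0\})$. No point of this set has a coordinate equal to $1/2$. We cover it by the interiors, relative to $[0,\infty)^2$, of finitely many rectangles $P\times Q$ with $1/2\notin P\cup Q$.

Given $N$, choose pairwise disjoint relatively open sets $V_k\supset L_k$, $k\le N$, inside the union of these rectangles. By \eqref{eq:column} there is $j\ge N$ with $\sigma_{(j,k)}(W(V_k))\ge1/2$ for all $k\le N$. The sets $F_N=\{(j,1),\dots,(j,N)\}$ and $A^N_{(j,k)}=W(V_k)$ form a disjoint $\half$-system. By the pigeonhole principle, it has a refinement whose labels lie in a single one of the rectangles. Lemma \ref{lem:three} gives $1/2\in P\cup Q$, a contradiction.
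\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (i) implies (ii). Both spaces are isomorphic to their squares, so Pe{\l}czy\'nski's decomposition method \cite{Pe} gives the converse. Indeed, $B\cong B'\oplus Y$ implies $B\cong B'\oplus B'\oplus Y\cong B'\oplus B$, and likewise $B'\cong B\oplus B'$. If (iii) holds, then (A) holds in both directions, and Theorem \ref{thm:pos} gives (ii).

Assume (ii) and apply Theorem \ref{thm:neg} in both directions. Suppose first that (B) holds in one direction, say for $B'\lhd B$. Then $K'=\{(\half,\beta)\}$, and $K$ contains a point $(a,0)$ with $0<a<1$. If (A) holds for $B\lhd B'$, the connected set $K$ lies in the finite set $\Sigma'$. So $K=\{(a,0)\}$, and this off-diagonal point belongs to $K'$. If (B) holds for $B\lhd B'$, then $K=\{(\half,0)\}$ and $H'\ne\emptyset$, so $\beta=0$. In both cases $K$ and $K'$ are the same single point, and (iii) holds.

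It remains to consider the case where (A) holds in both directions. We check that (A) for $B'\lhd B$ implies $D'\subset D$. The second coordinate of every point of $K'\subset\Sigma$ lies in $D$. If $(a,0)\in K'$, then $a\in K_0$ or $a=0\in D$. So $K_0'\subset D$ and $H'\subset H$. Finally, $a'_\infty\in D$. This is clear if $z'_\infty=z_\infty$. If $z'_\infty$ is absorbed, then $a'_\infty=b'_\infty$, or $a'_\infty\in K'_0$, or $a'_\infty=1/2$ and $H\ne\emptyset$.

Thus $\Sigma'\subset\Sigma$, and by symmetry $\Sigma=\Sigma'$. If $z_\infty\ne z'_\infty$, both points are absorbed by (A).
\end{proof}

\begin{rem}
\begin{enumerate}
\item[(i)] Neither the smoothness $s(\cdot)$ nor the dimension enters the invariants. For constant exponents, $\Sigma$ determines $(p,q)$, and we recover the theorems of \cite{CM,AA15}.
\item[(ii)] If $p$ or $q$ is not constant, then $\Bspq(\Rn)$ is not isomorphic to a complemented subspace of any classical space $B^{s_0}_{p_0,q_0}(\R^d)$, because the set $\Sigma$ of the latter is finite.
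\item[(iii)] The space $B$ is isomorphic to a Banach space if and only if $p,q\ge1$ everywhere. Sufficiency follows from Lemma \ref{lem:basic}(i), and necessity from $X(z)\lhd B$ for $z\in K$.
\end{enumerate}
\end{rem}

\begin{rem}
The space remembers which values of $p$ and $q$ are taken at the same point. Let $h$ be globally log-H\"older continuous with range $[0,1]$ and $h_\infty=1/2$. The pairs $(p,q)=(3+h,5+h)$ and $(p,q)=(3+h,6-h)$ have the same $p$, the same range of $q$ and the same limit at infinity. Nevertheless, neither of the two Besov spaces is isomorphic to a complemented subspace of the other.
\end{rem}

\begin{rem}
Step 3 of the proof of Theorem \ref{thm:neg} cannot be replaced by a test at single points. Let $q$ be non-constant, with values in a compact subinterval of $(1,\infty)$ and with limit $2$ at infinity. Put $B=B^0_{\q,\q}(\Rn)$ and $B'=B^0_{2,\q}(\Rn)$. By Pe{\l}czy\'nski's isomorphism $(\bigoplus\ell_2^k)_{\ell_r}\cong\ell_r$, $1<r<\infty$, we have $X(w)\lhd B$ for every $w\in K'$. Also $Z(z'_\infty)=\ell_2\lhd B$. However, $\Sigma$ lies on the diagonal and $K'$ does not. So $B'$ is not isomorphic to a complemented subspace of $B$. In particular, $X(K')\not\cong X(K)$, and the variable version of that isomorphism fails.
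\end{rem}

\end{document}
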